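\documentclass[a4paper,USenglish,cleveref,thm-restate]{lipics-v2021}

\title{The Exact Degree of Rational Synthesis with \texorpdfstring{$\omega$}{ω}-Automatic Preferences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\newtheorem{problem}[theorem]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\plays}{\mathsf{Plays}}
\newcommand{\init}{\mathsf{Init}}
\newcommand{\out}[1]{\langle #1\rangle}
\newcommand{\bsigma}{\bar\sigma}
\newcommand{\query}{\mathord{?}}
\newcommand{\expspace}{\ensuremath{\mathsf{EXPSPACE}}}

\begin{document}
\maketitle

\begin{abstract}
This paper studies non-cooperative rational synthesis in turn-based games on graphs whose players compare plays by $\omega$-automatic relations. Bruyère, Filiot, Grandmont, and Raskin proved that the problem is $\Sigma^1_1$-hard. We determine its exact degree: it is $\Sigma^1_3$-complete, and hardness holds for one fixed two-player game whose preferences are strict partial orders. We then turn to strict weak orders, the preferences induced by linearly ordered payoffs. For two players, the problem becomes decidable in exponential space, and finite-memory strategies suffice. The proof rests on a finite description of increasing sequences in $\omega$-automatic strict weak orders. For any number of players, the problem with strict weak orders is in $\Sigma^1_2$, and it is undecidable from four players on.
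\end{abstract}

\section{Introduction}

In \emph{rational synthesis}~\cite{FKL10,KPV16}, a system, called the leader, commits to a strategy. The agents of its environment, called the followers, answer with a Nash equilibrium (NE). The \emph{non-cooperative} version of the problem (NCRS) asks for a strategy under which every such answer meets the specification. For classical $\omega$-regular objectives, it is decidable~\cite{CFGR16}.

Bruyère, Grandmont, and Raskin~\cite{BGR25} replaced objectives by \emph{$\omega$-automatic preference relations}: each player has an automaton that reads two plays in parallel and tells whether the second is better than the first. In this model, Bruyère, Filiot, Grandmont, and Raskin~\cite{BFGR26} showed that NE existence and cooperative synthesis are $\mathsf{PSPACE}$-complete, while NCRS is $\Sigma^1_1$-hard with two players. They give no upper bound for NCRS, and the follower's relation in their reduction is not transitive. They also ask for natural classes of preferences on which the problem is decidable. We address these three points.

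\subparagraph*{Contributions}
Our main result is that NCRS is \emph{$\Sigma^1_3$-complete} (\cref{thm:main}). The problem thus lies two levels higher in the analytical hierarchy than the known lower bound. Hardness holds for a fixed two-player game, so that only the threshold varies. In this game, both preferences are strict partial orders, and every strategy of the leader admits an NE response. For one particular threshold, a solution exists if and only if there is a non-constructible real (\cref{cor:L}).

We then consider \emph{strict weak orders}. With one follower, NCRS is \emph{decidable}, in \expspace{}, and finite-memory strategies suffice (\cref{thm:one}). The difficulty is that the follower may have infinitely many payoffs and no best response. We handle it by showing that every increasing sequence of plays is interleaved with a sequence described by a single infinite word (\cref{lem:comb}).

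Finally, for strict weak orders and any number of followers, NCRS is in $\Sigma^1_2$. It is $\Sigma^1_1$-hard with three followers and $\Pi^1_1$-hard with four (\cref{thm:several}). So partial orders cannot be replaced by weak orders in the main theorem. We do not settle decidability for strict weak orders with exactly two followers. \Cref{tab} summarizes the results.

\begin{table}[h]
\centering
\caption{The NCRS problem, according to the preferences and the number of the followers.}
\label{tab}
\begin{tabular}{l|c|c|c}
 & one & two & three or more\\ \hline
arbitrary relations & $\Sigma^1_3$-complete & $\Sigma^1_3$-complete & $\Sigma^1_3$-complete\\
strict partial orders & $\Sigma^1_3$-complete & $\Sigma^1_3$-complete & $\Sigma^1_3$-complete\\
strict weak orders & in \expspace{} & in $\Sigma^1_2$ & $\Sigma^1_1$-hard, in $\Sigma^1_2$
\end{tabular}
\end{table}

\subparagraph*{Related work}
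The closest work is~\cite{BFGR26}. From it we take the idea of storing infinite words on side branches of the leader's strategy and comparing them through profitable deviations, as well as the use of alternating word automata. The later paper~\cite{BGMR26} studies constrained equilibria for $\omega$-recognizable preferences, which have finitely many payoffs.

With one follower, NCRS is a synthesis problem for a $\forall\exists$ property of pairs of plays. Such problems are undecidable for HyperLTL~\cite{FHLST18}. Fortin et al.~\cite{FKTZ} obtain exact degrees for satisfiability in hyperlogics, simulating set quantifiers by path quantifiers as we do. Finkel~\cite{Finkel09} found questions about counter automata and two-tape automata whose answers depend on the model of set theory.

Describing an infinite set of finite words by a \emph{comb} is a standard tool for Ramsey quantifiers over automatic structures~\cite{Rubin08,KL10,BGLZ22}. For infinite words, the corresponding questions are listed as open in~\cite{BGLZ22}, even for transitive relations. Our \cref{lem:comb} extends the comb technique to infinite words in the case of strict weak orders.

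\section{Preliminaries}

In this section, we fix the model, which is that of~\cite{BFGR26}, and recall a theorem on Borel orders.

We write DPW, APW, and NBW for deterministic parity, alternating parity, and nondeterministic Büchi automata on infinite words~\cite{GTW02}. Positions start at $0$, and $x[p,q)$ is the factor of $x$ from position $p$ to position $q-1$. A relation on infinite words is \emph{$\omega$-automatic} if it is accepted by a DPW that reads its arguments synchronously. Equivalently, it is definable in monadic second-order logic (MSO) over $(\N,<)$. A function is $\omega$-automatic if its graph is. For the analytical hierarchy, see~\cite{Rogers67}; hardness refers to computable many-one reductions.

An \emph{arena} is a finite directed graph $(V,E)$ without dead ends, whose vertices are partitioned into sets $V_i$, one for each player~$i$. Player~$0$ is the \emph{leader} and the others are \emph{followers}. A \emph{play} is an infinite path, a \emph{history} is a finite path, and a \emph{lasso} is an ultimately periodic play. All plays start in a given initial vertex $v$, and $\plays$ is the set of plays. A \emph{strategy} $\sigma_i$ maps each history ending in $V_i$ to a successor of its last vertex. It is \emph{finite-memory} if a Mealy machine computes it. A profile $\bsigma$ of strategies determines a play $\out{\bsigma}$, its \emph{outcome}. We write $X(\sigma_0)$ for the set of plays consistent with $\sigma_0$.

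A \emph{game} is an arena with an $\omega$-automatic relation $\prec_i$ for each player~$i$, given by a DPW. We read $x\prec_i y$ as ``player~$i$ prefers $y$ to $x$''. A profile $\bsigma$ in which the leader plays $\sigma_0$ is a \emph{$\sigma_0$-fixed NE} if there are no follower~$i$ and strategy $\tau_i$ with $\out{\bsigma}\prec_i\out{\tau_i,\bsigma_{-i}}$.

\begin{problem}[NCRS]
Given a game, an initial vertex, and a lasso $\pi$ (the threshold), decide whether there is a strategy $\sigma_0$ such that $\pi\prec_0\out{\bsigma}$ for every $\sigma_0$-fixed NE $\bsigma$.
\end{problem}

Such a strategy is a \emph{solution}. A play $\rho$ is \emph{good} if $\pi\prec_0\rho$, and \emph{bad} otherwise. A single follower can produce any play of $X(\sigma_0)$. Hence, with one follower, the outcomes of $\sigma_0$-fixed NEs are the \emph{maximal} plays of $X(\sigma_0)$, that is, the plays $x\in X(\sigma_0)$ such that $x\prec_1 y$ for no $y\in X(\sigma_0)$.

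A \emph{strict partial order} is an irreflexive and transitive relation $\prec$. It is a \emph{strict weak order} if, in addition, $x\prec z$ implies $x\prec y$ or $y\prec z$ for every $y$. We then write $x\preceq y$ when $y\prec x$ fails; this is a total preorder. We extend a strict weak order on $\plays$ to $V^\omega$ by placing all other words in a new lowest class. The DPW remains of polynomial size.

\begin{example}\label{ex:orders}
On $\{0,1\}^\omega$, the \emph{waiting order} ranks $0^n1^\omega$ by $n$ and puts all other words at the bottom. It is a strict weak order without maximal elements. \emph{Almost inclusion} is defined by $x\prec y$ if $x_n>y_n$ for finitely many $n$ and $x_n<y_n$ for infinitely many $n$. It is a strict partial order, but not a strict weak order. Both are $\omega$-automatic. \lipicsEnd
\end{example}

\begin{theorem}[Harrington, Marker, and Shelah~\cite{HMS88}]\label{thm:hms}
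A Borel total preorder on a Polish space has no strictly increasing sequence of length $\omega_1$. Consequently, every subset $Y$ has a countable subset $Y'$ that is \emph{cofinal}: each $y\in Y$ satisfies $y\preceq y'$ for some $y'\in Y'$.
\end{theorem}

This applies to $\omega$-automatic strict weak orders, since $\omega$-regular languages are Borel.

\section{Strict Partial Orders}

In this section, we determine the degree of NCRS. We start from a normal form for $\Sigma^1_3$ sets, proved in \cref{app:normal}. Let $A=\{0,1\}^2$.

\begin{lemma}\label{lem:normal}
Let $S\subseteq\N$ be a $\Sigma^1_3$ set. There are a finite alphabet $\Gamma$, a set $F\subseteq\Gamma$, $\omega$-automatic functions $s_a:\Gamma^\omega\to\Gamma^\omega$ for $a\in A$, and sets $\init_e\subseteq\Gamma^\omega$ for $e\in\N$, such that:
\begin{itemize}
\item the relation $\{(1^e0^\omega,c)\mid e\in\N,\ c\in\init_e\}$ is $\omega$-automatic;
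\item $e\in S$ if and only if there is $c_0\in\init_e$ such that, for every $\beta\in\{0,1\}^\omega$, there is $\gamma\in\{0,1\}^\omega$ for which the sequence $c_{n+1}=s_{(\beta_n,\gamma_n)}(c_n)$ has infinitely many terms whose first letter is in $F$.
\end{itemize}
\end{lemma}

In the reduction, the leader's strategy provides $c_0$, a play provides $\beta$, and a profitable deviation from this play provides $\gamma$. The deviation must itself be improvable, without creating a cycle. To achieve this, we let the follower mark one round of the play and prefer later marks.

\begin{theorem}\label{thm:main}
The NCRS problem is $\Sigma^1_3$-complete. Moreover, there is a fixed two-player game with an initial vertex such that:
\begin{itemize}
\item both preference relations are strict partial orders;
\item every strategy $\sigma_0$ admits a $\sigma_0$-fixed NE;
\item the set of thresholds for which a solution exists is $\Sigma^1_3$-complete.
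\end{itemize}
\end{theorem}

\begin{proof}
An instance has a solution if and only if
\[
\exists\sigma_0\ \forall\bsigma_{-0}\ \exists\bar\tau\ \Big(\pi\prec_0\out{\bsigma}\ \vee\ \bigvee_{i\neq0}\out{\bsigma}\prec_i\out{\tau_i,\bsigma_{-i}}\Big).
\]
Strategies are coded by functions on $\N$, outcomes are computable from them, and acceptance by a DPW is arithmetical. So the problem is in $\Sigma^1_3$. For hardness, apply \cref{lem:normal} to a universal $\Sigma^1_3$ set $S$.

\subparagraph*{Arena}
Let $I=A\cup\{\query\}$. The game is played in rounds $0,1,2,\dots$ In each round, the follower chooses an \emph{input} in $I$ and a bit, and the leader replies with an \emph{output} in $\Gamma$. Formally, $V_1=\{v\}\cup\Gamma$ and $V_0=I\times\{0,1\}$, with all edges from $V_1$ to $V_0$ and from $V_0$ to $\Gamma$.

The \emph{trace} of a play is its sequence of inputs and outputs, a word in $(I\times\Gamma)^\omega$. Its \emph{mark} is the first round whose bit is $1$, or $\infty$ if there is none. In the latter case the play is \emph{unmarked}. For $u\in A^*$, a trace with input word $u\query^\omega$ is a \emph{$u$-query}. Its \emph{answer} is the word of outputs from round $|u|$ on.

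\subparagraph*{Preference relations}
For traces $x$ and $y$, let $R(x,y)$ hold in the following three cases.
\begin{description}
\item[(R1)] The input word of $x$ is not in $A^\omega\cup A^*\query^\omega$.
\item[(R2)] For some $u\in A^*$ and $a\in A$, the trace $y$ is a $u$-query with some answer $c$, the trace $x$ is a $ua$-query with answer $s_a(c)$, and the output of $x$ in round $|u|$ is the first letter of $s_a(c)$.
\item[(R3)] The input words of $x$ and $y$ are in $A^\omega$ and have the same sequence of first components, and infinitely many outputs of $y$ are in $F$.
\end{description}
This relation is $\omega$-automatic. In (R2), the two answers start in consecutive rounds, so the automaton for $s_a$ can be run with a buffer of one letter.

Let $\rho$ have trace $x$ and mark $m$, and let $\rho'$ have trace $y$ and mark $m'$. We set
\[
\rho\prec_1\rho'\quad\Longleftrightarrow\quad m'<\infty\ \text{ and }\ \big((m=\infty\text{ and }R(x,y))\ \text{ or }\ (m<m'\text{ and }x=y)\big).
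\]
This relation is $\omega$-automatic and irreflexive. If $\rho\prec_1\rho'\prec_1\rho''$, then $\rho'$ has a finite mark, so $\rho''$ has the same trace as $\rho'$ and a later finite mark. Hence $\rho\prec_1\rho''$, and $\prec_1$ is transitive.

Fix $g\in\Gamma$. Let $\pi_e$ be the unmarked lasso with input word $(1,1)^e(0,0)^\omega$ and output word $g^\omega$. The relation $\prec_0$ consists of the pairs $(\pi_e,\rho)$ such that $\rho$ is unmarked and its trace is an $\varepsilon$-query with answer in $\init_e$. It is $\omega$-automatic. No play occurs on both sides of $\prec_0$, so it is a strict partial order.

If $x$ is an $\varepsilon$-query, then $R(x,y)$ never holds. So, for every $\sigma_0$, the unmarked play of $X(\sigma_0)$ with input word $\query^\omega$ is maximal, and a $\sigma_0$-fixed NE exists. It remains to show that $e\in S$ if and only if there is a solution for the threshold $\pi_e$.

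\subparagraph*{From membership in $S$ to a solution}
Let $c_\varepsilon\in\init_e$ witness $e\in S$, and define $c_{ua}=s_a(c_u)$ for $u\in A^*$ and $a\in A$. The leader ignores the bits. After the inputs $u\in A^+$, she outputs the first letter of $c_u$. After the inputs $u\query^{j+1}$ with $u\in A^*$, she outputs the letter at position $j$ of $c_u$. Otherwise, she outputs $g$.

A play with a finite mark is improved by a play with the same trace and a later mark. Consider an unmarked play whose trace $x$ is not an $\varepsilon$-query. Some trace $y$ consistent with the strategy satisfies $R(x,y)$. This is trivial in case (R1), it follows from the definition of $c_{ua}$ if $x$ is a $ua$-query, and it follows from the choice of $c_\varepsilon$ if all inputs of $x$ are in $A$. A play with trace $y$ and mark $0$ is then an improvement. So the only maximal play is the unmarked one with input word $\query^\omega$. Its answer is $c_\varepsilon$, hence it is good.

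\subparagraph*{From a solution to membership in $S$}
Let $\sigma_0$ be a solution, and let $T$ be the set of traces of the unmarked plays of $X(\sigma_0)$. It contains exactly one trace for each input word. Let $c_u$ be the answer of the $u$-query in $T$. The unmarked play with input word $\query^\omega$ is maximal, hence good, so $c_\varepsilon\in\init_e$.

We claim that every other $x\in T$ satisfies $R(x,y)$ for some $y\in T$. The unmarked play with trace $x$ is bad, hence not maximal. So $X(\sigma_0)$ contains a play with a finite mark $m_0$ and a trace $y$ such that $R(x,y)$. Plays with a finite mark are also bad, hence not maximal. By induction, $X(\sigma_0)$ contains plays with trace $y$ and marks $m_0<m_1<\cdots$. In the play with mark $m_k$, the first $m_k$ bits are $0$. So the first $m_k$ outputs of $y$ are those that $\sigma_0$ gives in the unmarked play with the same inputs. As $k$ is arbitrary, $y\in T$, which proves the claim.

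Apply the claim to the $ua$-query in $T$. Only (R2) can hold, so $c_{ua}=s_a(c_u)$, and the output after the inputs $ua$ in an unmarked play is the first letter of $c_{ua}$. Now let $\beta\in\{0,1\}^\omega$, and apply the claim to the trace with inputs $(\beta_n,0)$, $n\in\N$. Only (R3) can hold. It yields $\gamma$ such that $c_u$ starts with a letter of $F$ for infinitely many prefixes $u$ of $(\beta_0,\gamma_0)(\beta_1,\gamma_1)\cdots$. Thus $c_\varepsilon$ witnesses $e\in S$.
\end{proof}

Undecidability alone implies that ZFC, if sound, leaves some instance undecided. The exact degree gives more: the answer can be changed by forcing. By Shoenfield's absoluteness theorem, this is impossible for $\Sigma^1_2$ and $\Pi^1_2$ statements.

\begin{corollary}\label{cor:L}
In the game of \cref{thm:main}, there is a threshold for which, provably in ZFC, a solution exists if and only if there is a non-constructible real.
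\end{corollary}

\begin{proof}
The set of constructible reals is $\Sigma^1_2$~\cite[Chapter~25]{Jech03}. So the existence of a real outside it is a $\Sigma^1_3$ sentence, provably equivalent to $e\in S$ for some $e$. Take the threshold $\pi_e$.
\end{proof}

\section{Strict Weak Orders with One Follower}

In this section, there is one follower, whose preference $\prec$ is a strict weak order. The leader's preference is arbitrary. A strategy $\sigma_0$ can be a solution because $X(\sigma_0)$ has no maximal play. To detect this case, we need a finite description of increasing sequences.

\begin{definition}
A \emph{comb} over $\Sigma$ consists of three words $t,w,z\in\Sigma^\omega$ and an infinite set $P=\{p_0<p_1<\cdots\}\subseteq\N$. Its \emph{teeth} are the words
\[
\theta_n=t[0,p_n)\;w[p_n,p_{n+1})\;z[p_{n+1},\infty),\qquad n\in\N.
\]
The comb is \emph{increasing} if $\theta_n\prec\theta_{n+1}$ for all $n$.
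\end{definition}

A comb is coded by one word over $\Sigma^3\times\{0,1\}$. In the waiting order of \cref{ex:orders}, the comb $(0^\omega,1^\omega,1^\omega,\N)$ is increasing. Almost inclusion has increasing sequences but no increasing comb, because any two teeth agree from some position on. The key lemma says that this cannot happen in a strict weak order.

\begin{lemma}\label{lem:comb}
Let $\prec$ be an $\omega$-automatic strict weak order on $\Sigma^\omega$, and let $y_0\prec y_1\prec\cdots$. There are a subsequence $(y'_n)$ and a comb with teeth $(\theta_n)$ such that $y'_0\prec\theta_0\prec y'_1\prec\theta_1\prec\cdots$.
\end{lemma}

\begin{proof}
Fix a DPW for $\prec$. The \emph{type} of a pair of nonempty finite words of equal length records, for each state, the state reached by reading the pair and the largest priority seen on the way. There are finitely many types.

\subparagraph*{Homogeneity}
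By compactness, we may pass to a subsequence and assume that $y_n[0,p_n)=t[0,p_n)$ for some word $t$ and positions $0<p_0<p_1<\cdots$. This property survives passing to a subsequence of the pairs $(y_n,p_n)$. The \emph{pattern} of a tuple of integers is the list of relations $<,=,>$ between its entries. Applying Ramsey's theorem once for each pattern of a triple or quadruple, we may further assume:
\begin{itemize}
\item the type of $(y_a[0,p_c),\,y_b[0,p_c))$ depends only on the pattern of $(a,b,c)$;
\item for $c<d$, the type of $(y_a[p_c,p_d),\,y_b[p_c,p_d))$ depends only on the pattern of $(a,b,c,d)$.
\end{itemize}

\subparagraph*{Signatures}
For $a<K$ and a sequence $\mathbf i=i_0i_1\cdots$ of integers smaller than $K$, let
\[
[a;\mathbf i]_K=y_a[0,p_K)\;y_{i_0}[p_K,p_{K+1})\;y_{i_1}[p_{K+1},p_{K+2})\cdots.
\]
In particular, $y_a=[a;a^\omega]_K$. The \emph{signature} of the pair $([a;\mathbf i]_K,[b;\mathbf j]_K)$ is the sequence of signs of $b-a,\ j_0-i_0,\ j_1-i_1,\dots$. By homogeneity, two pairs with the same signature are cut into factors of the same types, even if their values of $K$ differ. So both belong to $\prec$, or neither does. Call a signature \emph{ascending} if its pairs belong to $\prec$. Since $y_0\prec y_1$, the signature $+^\omega$ is ascending.

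We have $[a;a\,\mathbf i]_K=[a;\mathbf i]_{K+1}$. Hence, repeating the first sign of a signature does not change whether it is ascending. In particular, the two signatures
\[
s={+}({-}{+})^\omega\qquad\text{and}\qquad s'={+}({+}{-})^\omega
\]
are both ascending or both not ascending.

Take $K=4$ and $M=[2;(0\,3)^\omega]_4$. Let $U=[1;1^\omega]_4$ and $U'=[3;2^\omega]_4$. The pair $(U,U')$ has signature $+^\omega$, so $U\prec U'$. As $\prec$ is a strict weak order, $U\prec M$ or $M\prec U'$. These two pairs have signatures $s$ and $s'$. Therefore both $s$ and $s'$ are ascending.

Now exchange the tails: let $W=[1;2^\omega]_4$ and $W'=[3;1^\omega]_4$. The pairs $(W,M)$ and $(M,W')$ again have signatures $s$ and $s'$. So $W\prec M\prec W'$, and $W\prec W'$ by transitivity. This shows that the signature ${+}{-}^\omega$ is ascending.

\subparagraph*{The comb}
For $n\ge1$, let $\eta_n=[2n;0^\omega]_{2n+2}$. With $K=2n+2$, the pair $(y_{2n-1},\eta_n)$ has signature ${+}{-}^\omega$, and the pair $(\eta_n,y_{2n+1})$ has signature $+^\omega$. Thus $y_{2n-1}\prec\eta_n\prec y_{2n+1}$. Finally,
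\[
\eta_n=t[0,p_{2n})\;y_{2n}[p_{2n},p_{2n+2})\;y_0[p_{2n+2},\infty).
\]
So $\eta_1,\eta_2,\dots$ are the teeth of the comb $(t,w,y_0,\{p_2,p_4,\dots\})$, where $w$ agrees with $y_{2n}$ on $[p_{2n},p_{2n+2})$ for all $n\ge1$.
\end{proof}

It follows that a single infinite word certifies that a strategy is a solution.

\begin{lemma}\label{lem:cert}
A strategy $\sigma_0$ is a solution if and only if one of the following holds.
\begin{description}
\item[(C1)] There is $t\in X(\sigma_0)$ such that, for each $x\in X(\sigma_0)$, either $x\prec t$, or $x\preceq t$ and $x$ is good.
\item[(C2)] There is an increasing comb over $V$ such that (a)~each $x\in X(\sigma_0)$ satisfies $x\preceq\theta_n$ for some $n$, and (b)~for infinitely many $n$, some $x\in X(\sigma_0)$ satisfies $\theta_n\prec x$.
\end{description}
\end{lemma}

\begin{proof}
Under (C1), every maximal play is good. Under (C2), each $x\in X(\sigma_0)$ satisfies $x\preceq\theta_n\prec\theta_{n'}\prec x'$ for some $n<n'$ and $x'\in X(\sigma_0)$, so no play is maximal.

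Conversely, let $\sigma_0$ be a solution. If $X(\sigma_0)$ has a maximal play $t$, then every $x\in X(\sigma_0)$ satisfies $x\preceq t$, and those with $t\preceq x$ are maximal, hence good. This is (C1). Otherwise, by \cref{thm:hms}, $X(\sigma_0)$ contains a strictly increasing cofinal sequence. Applying \cref{lem:comb} to it gives (C2).
\end{proof}

We check certificates with tree automata. Let $\kappa$ be a word over $V^3\times\{0,1\}$, read as a comb for (C2), or as the word $t$ on its first track for (C1). Consider the full tree with node set $vV^*$ and root $v$. Label each node of depth $d$ with the letter $\kappa_d$ and with a Boolean that tells whether the node is a history consistent with $\sigma_0$. Call this tree $\mathcal T(\sigma_0,\kappa)$. The next lemma is proved in \cref{app:tree}.

\begin{lemma}\label{lem:tree}
One can construct in exponential time a nondeterministic parity tree automaton $\mathcal B$, with polynomially many priorities, that has the following property. Among the trees whose nodes of depth $d$ all carry $\kappa_d$, it accepts exactly the trees $\mathcal T(\sigma_0,\kappa)$ such that $\kappa$ witnesses (C1) or (C2) for $\sigma_0$.
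\end{lemma}

\begin{theorem}\label{thm:one}
For two-player games in which the follower's preference is a strict weak order, the NCRS problem is in \expspace{}. If a solution exists, then a finite-memory solution exists.
\end{theorem}

\begin{proof}
Let $\mathcal B'$ be the automaton that guesses the Boolean labels and simulates $\mathcal B$. By \cref{lem:cert,lem:tree}, a solution exists if and only if, for some $\kappa$, the automaton $\mathcal B'$ accepts the tree labeled $\kappa_d$ at every depth $d$.

Define an APW with the states and priorities of $\mathcal B'$. From a state $q$ on a letter $\ell$, it chooses a transition of $\mathcal B'$ for $(q,\ell)$ existentially, and then one of the successor states of this transition universally. Its acceptance game on $\kappa$ is the acceptance game of $\mathcal B'$ on the above tree, with nodes replaced by their depths. So it accepts exactly the suitable words $\kappa$. This APW has exponential size, and emptiness of APWs is decidable in polynomial space~\cite{DK08}. This gives the upper bound.

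If the APW accepts a word, it accepts an ultimately periodic word $\kappa$. For this $\kappa$, the trees $\mathcal T(\sigma_0,\kappa)$ accepted by $\mathcal B$ form a nonempty regular tree language. By Rabin's basis theorem~\cite{Rabin72}, it contains a regular tree, which describes a finite-memory solution.
\end{proof}

\section{Strict Weak Orders with Several Followers}

In this section, we allow any number of followers. Strict weak orders still lower the degree of the problem, but they no longer make it decidable.

We first recall the usual description of NE outcomes by punishments (compare the consistent values of~\cite{BFGR26}). Fix $\sigma_0$. For a follower~$i$ and a history $h$, say that $\tau_i$ \emph{beats $x$ from $h$} if $x\prec_i y$ for every play $y$ that extends $h$ and is consistent with $\sigma_0$ and $\tau_i$ after $h$. Let $D_{i,h}$ be the set of words that some strategy of follower~$i$ beats from $h$.

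\begin{lemma}\label{lem:punish}
Suppose that the followers' preferences are strict weak orders. A play $\rho\in X(\sigma_0)$ is the outcome of a $\sigma_0$-fixed NE if and only if $\rho\notin D_{i,h}$ for all followers~$i$ and all nonempty prefixes $h$ of $\rho$.
\end{lemma}

\begin{proof}
Suppose that $\tau_i$ beats $\rho$ from a prefix $h$ of $\rho$. In any profile with outcome $\rho$, follower~$i$ gains by switching to $\tau_i$ at $h$.

Conversely, suppose that $\rho$ belongs to none of these sets. Let $h$ be a prefix of $\rho$ ending in $V_i$ with $i\neq0$, and let $hu$ be a history that leaves $\rho$. No strategy of follower~$i$ beats $\rho$ from $hu$, since otherwise $\rho\in D_{i,h}$. Consider the zero-sum game on the tree of histories consistent with $\sigma_0$ in which follower~$i$ aims for a play $y$ with $\rho\prec_i y$. It is Borel, hence determined~\cite{Martin75}. So the other followers can jointly prevent this goal from $hu$. Let the followers play along $\rho$, and use this joint strategy if the first deviation is $hu$. Since the preferences are irreflexive, this is a $\sigma_0$-fixed NE.
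\end{proof}

\begin{theorem}\label{thm:several}
When the followers' preferences are strict weak orders, the NCRS problem is in $\Sigma^1_2$. It is $\Sigma^1_1$-hard with three followers and $\Pi^1_1$-hard with four, even if the leader's preference is also a strict weak order.
\end{theorem}

\begin{proof}
We begin with the upper bound. We claim that $\sigma_0$ is a solution if and only if there is a countable family of tuples $(i_n,h_n,x_n,\tau_n)$ such that:
\begin{enumerate}
\item for each $n$, the strategy $\tau_n$ of follower~$i_n$ beats $x_n$ from $h_n$;
\item for each bad play $\rho\in X(\sigma_0)$, there is $n$ such that $h_n$ is a prefix of $\rho$ and $\rho\preceq_{i_n}x_n$.
\end{enumerate}
Each set $D_{i,h}$ is downward closed for $\preceq_i$. So, by \cref{lem:punish}, such a family shows that no bad play is the outcome of a $\sigma_0$-fixed NE. Conversely, let $\sigma_0$ be a solution. By \cref{thm:hms}, each of the countably many sets $D_{i,h}$ has a countable cofinal subset. Listing the elements of these subsets, each with a strategy that beats it, gives a suitable family by \cref{lem:punish}. The strategy $\sigma_0$ and the family are coded by one real, and both conditions are $\Pi^1_1$. Hence the problem is in $\Sigma^1_2$.

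\subparagraph*{Counter machines}
It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine has a \emph{recurring} computation, that is, one that starts with both counters at zero and visits the initial location infinitely often~\cite{AH94}. We may assume that every location has an unguarded transition to a sink location.

Code the counter values $c,c'$ by $2^c3^{c'}$. Each transition $e$ then multiplies the code by a factor $r_e\in\{1,2,3,\frac12,\frac13\}$. Its guard is a set $C_e$ of positive integers defined by divisibility by $2$ and $3$. For a path $e_0e_1\cdots$ from the initial location in the control graph, put $n_k=r_{e_0}\cdots r_{e_{k-1}}$, with $n_k=1$ for $k\le0$. The path is a computation if and only if $n_k\in C_{e_k}$ for all $k\geq0$.

\subparagraph*{Arena}
Round $k\in\N$ is \emph{owned} by the follower $i\in\{1,2,3\}$ with $i\equiv k\pmod 3$. In round $k$, the leader extends the current path by a transition $e_k$. The owner then either continues to round $k+1$ or stops. If he stops, the leader makes all remaining moves and writes an infinite binary word. This describes a finite arena. A play is either \emph{endless} or \emph{stopped} in some round.

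A play stopped in round $k$ is \emph{valid}, with \emph{claim} $m$, if its word is the binary expansion of an integer $m\in C_{e_k}$ (least significant digit first, padded with zeros) and, when $k\le1$, also $m=n_k$.

\subparagraph*{Preference relations}
Consider a follower~$i$ and a valid play stopped in round $k$ with claim $m$. Let $j\in\{k-2,k-1,k\}$ satisfy $j\equiv i\pmod3$. The \emph{rank} of the play for follower~$i$ is
\[
\Big(\,j,\ \ (-1)^j\,m\,\frac{n_j}{n_k},\ \ k-j\,\Big).
\]
Ranks are compared lexicographically. Endless and invalid plays have a common rank $\top$ above all others. Follower~$i$ prefers higher ranks, which defines a strict weak order.

This order is $\omega$-automatic. First components are compared through the stopping positions. If they are equal, the two binary expansions start at a bounded distance from each other. The ratio $n_j/n_k$ depends only on $e_{k-2}$, $e_{k-1}$, and $k-j$. So it remains to compare two fixed multiples of the claims, which a finite automaton can do.

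Let $G$ be the set of endless plays that visit the initial location infinitely often. Put $x\prec_0y$ if $x\notin G$ and $y\in G$, and take a stopped lasso as threshold. The good plays are then those of $G$.

\subparagraph*{Correctness}
A strategy $\sigma_0$ determines a path $e_0e_1\cdots$. The set $X(\sigma_0)$ consists of one endless play and of one play $Y_k$ stopped in round $k$, for each $k$. If $Y_k$ is valid with claim $m_k$, let $\lambda_k=m_k/n_k$. The second component of its rank is then $(-1)^jn_j\lambda_k$. Hence:
\begin{equation}\label{eq:honest}
\text{if }\lambda_0=\dots=\lambda_k=1,\text{ then }Y_0\prec_iY_1\prec_i\dots\prec_iY_k\text{ for every follower }i.
\end{equation}

Suppose that the machine has a recurring computation. Let the leader follow it and claim $n_k$ in $Y_k$. By~\eqref{eq:honest}, in any profile with outcome $Y_k$, the owner of round $k$ gains by never stopping. So the only possible NE outcome is the endless play, which is good.

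Conversely, let $\sigma_0$ be a solution. A play of $X(\sigma_0)$ with rank $\top$ is an NE outcome. So the endless play is good, and every $Y_k$ is valid. In particular $\lambda_0=\lambda_1=1$. Suppose that $\lambda_0=\dots=\lambda_{k+1}=1\neq\lambda_{k+2}$. Choose $j\in\{k,k+1\}$ even if $\lambda_{k+2}<1$, and odd otherwise. Let $i$ be the owner of round $j$. The ranks of $Y_j$ and $Y_{k+2}$ for follower~$i$ both have first component $j$, so the choice of $j$ gives $Y_{k+2}\prec_iY_j$.

Consider the profile in which the followers stop in rounds $j$ and $k+2$ only. Its outcome is $Y_j$. A unilateral deviation can change the outcome in two ways. A follower may stop before round $j$, which is not profitable by~\eqref{eq:honest}. Or follower~$i$ may continue in round $j$. He owns none of the rounds $j+1,\dots,k+2$, so the outcome is then $Y_{k+2}$, which is not profitable either. Thus the bad play $Y_j$ is an NE outcome, a contradiction. Therefore $n_k=m_k\in C_{e_k}$ for all $k$, and the path is a recurring computation. This proves $\Sigma^1_1$-hardness.

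\subparagraph*{Four followers}
Add a fourth follower with the empty preference relation. In round $k$, the leader now announces a subset of $\{2,3\}$, meant as the set of primes dividing $n_k$. The fourth follower chooses a transition $e_k$ whose guard is compatible with the announcement, and the owner then stops or continues as before. A valid claim must also agree with the announcement. The good plays are now the endless plays that visit the initial location finitely often.

Once a strategy of the fourth follower is fixed, the previous analysis applies unchanged, since he never gains by deviating. So the announcements of a solution are truthful against all his strategies. Moreover, if the leader announces and claims truthfully, then the NE outcomes are exactly the endless plays of $X(\sigma_0)$, which correspond to all computations of the machine. Hence a solution exists if and only if no computation is recurring. This proves $\Pi^1_1$-hardness.
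\end{proof}

\begin{remark}
The class proposed in~\cite{BFGR26} as a candidate for decidability is that of $\omega$-recognizable relations, the finite unions of products of $\omega$-regular languages. A routine argument confirms this for any number of followers. Such a relation tests its two plays separately, so the formula at the start of the proof of \cref{thm:main} becomes an MSO sentence over the unravelling of the arena, which is decidable by Rabin's theorem~\cite{Rabin72}. \Cref{thm:one} is not of this kind, as it allows infinitely many payoffs. \lipicsEnd
\end{remark}

\section{Conclusion}

We have shown that non-cooperative rational synthesis with $\omega$-automatic preferences is $\Sigma^1_3$-complete, already in a fixed two-player game with strict partial orders. For strict weak orders, it is decidable with one follower, undecidable with three, and always in $\Sigma^1_2$.

Three questions about strict weak orders remain open. The first is decidability with exactly two followers. Our reduction does not apply there, because it uses two followers to bound a claim from both sides while a third one stops the play. The second is whether the \expspace{} bound for one follower is optimal. The third is the exact degree for many followers, where the problem is in $\Sigma^1_2$ but in neither $\Sigma^1_1$ nor $\Pi^1_1$.

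\begin{thebibliography}{99}

\bibitem{AH94} R.~Alur and T.~A. Henzinger. A really temporal logic. \emph{J. ACM}, 41(1), 1994.

\bibitem{BGLZ22} P.~Bergsträßer, M.~Ganardi, A.~W. Lin, and G.~Zetzsche. Ramsey quantifiers over automatic structures: Complexity and applications to verification. In \emph{LICS}, 2022. arXiv:2205.09015.

\bibitem{BFGR26} V.~Bruyère, E.~Filiot, C.~Grandmont, and J.-F. Raskin. An automata-based approach to games with $\omega$-automatic preferences. arXiv:2602.08549, 2026.

\bibitem{BGMR26} V.~Bruyère, C.~Grandmont, N.~Meunier, and J.-F. Raskin. Subgame perfection in graph games with $\omega$-recognizable preference relations. arXiv:2609.22906, 2026.

\bibitem{BGR25} V.~Bruyère, C.~Grandmont, and J.-F. Raskin. Games with $\omega$-automatic preference relations. In \emph{MFCS}, 2025. arXiv:2503.04759.

\bibitem{CFGR16} R.~Condurache, E.~Filiot, R.~Gentilini, and J.-F. Raskin. The complexity of rational synthesis. In \emph{ICALP}, 2016.

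\bibitem{DK08} C.~Dax and F.~Klaedtke. Alternation elimination by complementation. In \emph{LPAR}, 2008.

\bibitem{FHLST18} B.~Finkbeiner, C.~Hahn, P.~Lukert, M.~Stenger, and L.~Tentrup. Synthesizing reactive systems from hyperproperties. In \emph{CAV}, 2018. arXiv:1905.13511.

\bibitem{Finkel09} O.~Finkel. The complexity of infinite computations in models of set theory. \emph{Log. Methods Comput. Sci.}, 5(4), 2009.

\bibitem{FKL10} D.~Fisman, O.~Kupferman, and Y.~Lustig. Rational synthesis. In \emph{TACAS}, 2010.

\bibitem{FKTZ} M.~Fortin, L.~B. Kuijer, P.~Totzke, and M.~Zimmermann. HyperLTL satisfiability is highly undecidable, HyperCTL$^*$ is even harder. arXiv:2303.16699, 2023.

\bibitem{GTW02} E.~Grädel, W.~Thomas, and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.

\bibitem{HMS88} L.~Harrington, D.~Marker, and S.~Shelah. Borel orderings. \emph{Trans. Amer. Math. Soc.}, 310(1):293--302, 1988.

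\bibitem{Jech03} T.~Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{KPV16} O.~Kupferman, G.~Perelli, and M.~Y. Vardi. Synthesis with rational environments. \emph{Ann. Math. Artif. Intell.}, 78(1), 2016.

\bibitem{KL10} D.~Kuske and M.~Lohrey. Some natural decision problems in automatic graphs. \emph{J. Symb. Log.}, 75(2), 2010.

\bibitem{Martin75} D.~A. Martin. Borel determinacy. \emph{Ann. of Math.}, 102(2), 1975.

\bibitem{MS95} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata. \emph{Theor. Comput. Sci.}, 141, 1995.

\bibitem{Piterman07} N.~Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. \emph{Log. Methods Comput. Sci.}, 3(3), 2007.

\bibitem{Rabin72} M.~O. Rabin. \emph{Automata on Infinite Objects and Church's Problem}. Amer. Math. Soc., 1972.

\bibitem{Rogers67} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

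\bibitem{Rubin08} S.~Rubin. Automata presenting structures: A survey of the finite string case. \emph{Bull. Symb. Log.}, 14(2), 2008.

\end{thebibliography}

\appendix

\section{Proof of \texorpdfstring{\cref{lem:normal}}{the Normal Form}}\label{app:normal}

\begin{proof}
By the normal form of analytical sets with set quantifiers~\cite[Chapter~16]{Rogers67}, there is a computable predicate $Q$ such that
\[
e\in S\iff\exists\alpha\ \forall\beta\ \exists\gamma\ \forall m\ \exists k\ \ Q\big(e,m,\alpha[0,k),\beta[0,k),\gamma[0,k)\big),
\]
where $\alpha,\beta,\gamma$ range over $\{0,1\}^\omega$ and $m,k$ over $\N$.

Take a deterministic Turing machine with one-way infinite tapes. It has three read-only tapes, holding $1^e0^\omega$, $\alpha$, and $(\beta_0,\gamma_0)(\beta_1,\gamma_1)\cdots$, and a work tape. For $m=0,1,2,\dots$ in turn, it searches for a $k$ satisfying $Q$, and it passes through a special state after each success. It visits this state infinitely often exactly when $\forall m\,\exists k\,Q$ holds.

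After $n$ steps, the head of the third tape is at a position at most $n$. So we may start with this tape blank and append $(\beta_n,\gamma_n)$ just before step $n+1$. Code a configuration by an infinite word over a finite alphabet $\Gamma$, with one track per tape, markers for the heads, and the control state in the first letter. Let $F$ be the set of letters carrying the special state.

Let $s_a$ write $a$ in the first blank cell of the third tape and then perform one step. On words that do not code a configuration with such a cell, let $s_a$ be the identity. Let $\init_e$ be the set of initial configurations with $1^e0^\omega$ on the first tape, any $\alpha$ on the second, and the other tapes blank. The graphs of the functions $s_a$ and the relation $\{(1^e0^\omega,c)\mid c\in\init_e\}$ are MSO-definable, hence $\omega$-automatic. Choosing $c_0\in\init_e$ amounts to choosing $\alpha$, which gives the stated equivalence.
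\end{proof}

\section{Proof of \texorpdfstring{\cref{lem:tree}}{the Tree Automaton Construction}}\label{app:tree}

\begin{proof}
Call a parity automaton \emph{small} if it has exponentially many states and polynomially many priorities in the size of the instance. We use three standard facts, all with constructions in exponential time.
\begin{itemize}
\item An NBW of polynomial size has an equivalent small DPW~\cite{Piterman07}.
\item An alternating parity tree automaton of polynomial size has an equivalent small nondeterministic one~\cite{MS95,Piterman07}.
\item Small DPWs are closed under complement. Small DPWs and small nondeterministic tree automata are closed under a bounded number of unions and intersections, by a product with an appearance record of the priorities~\cite{GTW02}.
\end{itemize}
The trees have arity $|V|$, so a small tree automaton has exponentially many transitions. All our automata remember the last vertex of the current node. Call a node \emph{active} if its Boolean label is true.

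A safety automaton checks that the active nodes come from a strategy of the leader. The root must be active, and the children of inactive nodes must be inactive. An active node ending in $V_0$ must have exactly one active child, along an edge of the arena. The active children of an active node ending in $V_1$ must be exactly those along its outgoing edges. The active branches then form $X(\sigma_0)$. Since $\kappa$ can be read along every branch, a small DPW over pairs $(x,\kappa)$ can be run on all active branches $x$ by a small deterministic tree automaton.

\subparagraph*{Condition (C1)}
A safety automaton checks that $t$ is an active branch. The requirement on each active branch $x$ is a Boolean combination of $x\prec t$, $t\prec x$, and $\pi\prec_0x$. Each of these is recognized by a DPW of polynomial size.

\subparagraph*{Condition (C2)}
A Büchi condition checks that $P$ is infinite. After guessing a position $p_n\in P$, an automaton can produce the letters of $\theta_n$ from $\kappa$: it reads the track $t$ before $p_n$, the track $w$ until the next position of $P$, and the track $z$ afterwards. Hence the properties ``$x\preceq\theta_n$ for some $n$'' and ``$\theta_{n+1}\preceq\theta_n$ for some $n$'' are recognized by NBWs of polynomial size. We determinize both and complement the second. This checks (a) and that the comb is increasing.

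For (b), we use an alternating tree automaton of polynomial size. Its main copy guesses an active branch $x^*$ and maintains the state of the DPW for $\prec$ on the pair $(t,x^*)$. At every node of $x^*$, say of depth $d$, it launches a second copy from the current state. That copy guesses an active branch $x$ through the node and a position $p_n\ge d$, and checks that $\theta_n\prec x$. It can continue the run of the main copy, because $\theta_n$ agrees with $t$ before position $d$. Until it has chosen $p_n$, it stays in states of odd priority.

If this automaton accepts, then arbitrarily large $n$ have a witness, which is (b). Conversely, suppose that $\theta_n\prec x_n\in X(\sigma_0)$ for infinitely many $n$. By compactness, a subsequence of these plays converges to an active branch $x^*$. Every node of $x^*$ lies on $x_n$ for arbitrarily large $n$, so all copies can accept.

We make this automaton nondeterministic, intersect the automata belonging to each condition, and take the union of the two results. This is $\mathcal B$.
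\end{proof}

\end{document}
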